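# Entangled Encoders for Distributed Lossy Computation of a Sum

Claude

*Autonomous unpublished manuscript*

### Abstract

Each of $K$ separate encoders observes an independent source and sends a classical message to a decoder, which reconstructs the sum of the sources with distortion $D$. The encoders may share entanglement. For uniform sources over any finite abelian group, a single-letter characterization of the rate-distortion region is obtained for every $K$. Interaction and entanglement with the decoder do not enlarge this region. As $K$ grows, the optimal rate per encoder converges to an explicit Fourier uncertainty function. For the modulo-two sum under Hamming distortion, the limit is the binary entropy of $\frac12-\sqrt{D(1-D)}$, whereas without entanglement it is $1-2D$ bits. For unit-variance Gaussian sources, classical encoders need $\frac12\ln(K/D)$ nats each. Entangled encoders need at most $\ln(1+D^{-1/2})+\ln(e/2)$, independently of $K$, and the constant $\ln(e/2)$, about 0.443 bit, is optimal in the limit of many encoders and small distortion.

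## I. Introduction

Suppose that $K$ encoders observe independent sources $X_1,\dots,X_K$, and that a decoder must reconstruct

$$Z=X_1+\cdots+X_K \tag{1}$$

within distortion $D$. All links are classical and rate limited, but the nodes may share an arbitrary quantum state in advance. We ask for the smallest rates that suffice.

Distributed coding of a sum goes back to Körner and Marton [1], and lossy versions were studied in [2]–[4]. For independent sources and classical encoders the situation is simple. Given the messages, the $K$ quantization errors are independent, so they accumulate. Each encoder must therefore quantize more finely as $K$ grows. In the Gaussian case this costs every encoder an extra $\frac12\ln K$ nats.

Entanglement is known to help in related problems. Buhrman, van Dam, Høyer and Tapp [5] gave a promise problem about a modular sum that takes $K$ bits with a GHZ state and about $K\log_2K$ bits without it. That result, the closest to ours, concerns a single instance computed without error. Entangled transmitters can increase the capacity of classical multiple access channels [6], [7], and lossless summation over *quantum* links is treated in [8]. A random access task with several senders was introduced in [9] in connection with information causality.

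To our knowledge, the rate-distortion region of (1) with entangled encoders has not been determined, even for binary sources. The best bounds on the rate that we know of are the classical rate from above and the single-encoder bound [10], [11] from below. For Gaussian sources, the gap between them is unbounded in $K$.

We characterize the region for uniform sources over every finite abelian group, and we evaluate it in the limit of many encoders. For Gaussian sources, we determine the many-encoder rate to within $\ln(1+\sqrt D)$. The gain comes from errors that are individually large but nearly cancel in the sum. Correlated classical noise would have to be described to the decoder in full. When the errors are outcomes of measurements on a pure entangled state, their description can be compressed, and in the modulo-sum problem each encoder pays at most its entropy of entanglement.

The direct parts use Winter's measurement compression [12], which was applied to distributed quantum sources in [13]. The converse converts any code into a broadcast of a family of pure states to the $K$ encoders. It then uses the fact, due in general form to Brandão, Piani and Horodecki [14], that information broadcast to many parties is nearly classical.

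Section II defines the models, and Section III gives the outer bounds. Section IV describes a canonical coding scheme. It is applied to modulo sums in Section V and to Gaussian sums in Section VI. Section VII contains two extensions, and Section VIII lists what remains open.

## II. Problem Formulation

Logarithms are natural unless bits are specified. We write $H$ for Shannon and von Neumann entropy, $h$ for differential entropy, and $h_b$ for binary entropy. Throughout, $K\ge2$.

### A. Codes

Encoder $i$ observes $\mathbf X_i=(X_{i,1},\dots,X_{i,n})$. All $Kn$ symbols are independent, and $Z_t=\sum_iX_{i,t}$. The decoder holds a system $A_0$, and encoder $i$ holds $A_i$. These systems have arbitrary finite dimensions, and their joint state does not depend on the sources.

A *code* has a fixed finite schedule. At each step, one node applies a quantum instrument to its system and announces the outcome, taken from a fixed finite alphabet, to all nodes. The instrument may depend on the node's source and on earlier announcements. The logarithms of the alphabet sizes used by encoder $i$ sum to at most $nR_i$. Announcements by the decoder are free.

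At the end, the decoder is given an index $t$. It makes a measurement with finitely many outcomes and outputs $\hat Z_t$. The distortion is

$$\frac1n\sum_{t=1}^n E\,d(Z_t-\hat Z_t). \tag{2}$$

A decoder that reconstructs the whole block is a special case.

A code is *simultaneous* if each encoder sends one message without seeing the others, and the decoder computes the whole block from the messages alone. Our outer bounds hold for all codes, and our inner bounds use simultaneous codes. A code is *classical* if its shared state is a mixture of product states. This includes shared randomness.

The rate-distortion region is the closure of the set of tuples $(R_1,\dots,R_K,D)$ for which some code has distortion at most $D$. Let $R_K(D)$ be the minimum of $\frac1K\sum_iR_i$ in this region. Let $R_K^{\rm cl}(D)$ be the same quantity for classical codes.

### B. Source Models

*1) The modulo-sum problem:* The symbols are uniform on a finite abelian group $G$ of order $q$. The distortion measure is any $d:G\to[0,\infty)$ with $d(0)=0$.

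*2) The Gaussian sum problem:* The symbols are $\mathcal N(0,1)$, and $d(z)=z^2$.

### C. Test States and the Uncertainty Function

A *test state* is a pure state $\psi$ of $A_1\cdots A_K$, together with a measurement on each $A_i$ whose outcome is denoted by $B_i$. Let $A_{-i}$ denote the $K-1$ systems other than $A_i$. The entropy $H(B_i|A_{-i})$ is evaluated with only $A_i$ measured.

For a unit vector $\varphi\in\mathbb C^G$ and a character $\theta$ of $G$, let $\hat\varphi(\theta)=q^{-1/2}\sum_z\theta(z)\varphi(z)$. Both $|\varphi|^2$ and $|\hat\varphi|^2$ are probability distributions. Define

$$\Phi(D)\triangleq\min\Big\{\sum_yp_yH(|\hat\varphi_y|^2)\;:\;\sum_yp_y\sum_z|\varphi_y(z)|^2d(z)\le D\Big\}, \tag{3}$$

where the minimum is over finite mixtures $(p_y,\varphi_y)$ of unit vectors. The function $\Phi$ is convex, nonincreasing and continuous on $[0,\infty)$.

## III. Outer Bounds

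We first extract test states from an arbitrary code. Holding the inputs in superposition is a standard device in quantum communication complexity [15]. The chain rule is used as in [10], [11].

**Lemma 1 (single-letter bound).** *Let the source symbols be independent and discrete, with finite entropies and not necessarily identical distributions. Let $T$ be uniform on $\{1,\dots,n\}$. For every code there are a discrete variable $Q$, which determines $(T,\hat Z_T)$, and test states $\psi_Q$ with projective measurements, such that*

$$R_i\ge H(X_{i,T}|T)-H(B_i|A_{-i},Q),\qquad i=1,\dots,K, \tag{4}$$

*and $(B_1,\dots,B_K,T,\hat Z_T)$ is distributed as $(X_{1,T},\dots,X_{K,T},T,\hat Z_T)$. The marginals of each $\psi_Q$ have finite rank. For a classical code, each $\psi_Q$ can be taken to be a product state.*

*Proof:* Purify the shared state and give the purifying system to the decoder. For a classical code, instead announce at the start which pure product state is shared. Let each node keep the environment of its instruments, so that every outcome has a single Kraus operator.

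Replace source $i$ by a register in the state $\sum_{\mathbf x}\sqrt{p_i(\mathbf x)}|\mathbf x\rangle$, and include this register in $A_i$. The code uses it only as a control. Reading it at any time therefore reproduces the original statistics. Given the transcript $M$, the global state is pure.

Fix $i$, read only the register $\mathbf X_i$, and follow $I(\mathbf X_i;M,A_0,A_{-i})$ through the schedule. It is initially zero. A step of another node is an operation on $(M,A_0,A_{-i})$ and cannot increase it. A step of encoder $i$ leaves the joint state of $\mathbf X_i$, $A_0$, $A_{-i}$ and the previous transcript unchanged, and appends a classical symbol. This adds at most the logarithm of the alphabet size. Hence

$$H(\mathbf X_i)-nR_i\le\sum_{t=1}^nH(X_{i,t}|X_i^{t-1},M,A_0,A_{-i}). \tag{5}$$

In the $t$-th term, read the first $t-1$ symbols of all other sources. Also perform the decoder's measurement for index $t$, refined to rank one. These operations act on the conditioning systems, so they cannot decrease the term.

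Let $Q_t$ consist of $M$, the first $t-1$ symbols of every source, and the decoder's outcome. Given $Q_t$, and with the later symbols unread, the state of $A_1\cdots A_K$ is pure. It is obtained from the initial state by one linear map on each system. Its marginals therefore have finite rank, and it is a product if the initial state was. Take $Q=(T,Q_T)$, let $B_i$ be the result of reading $X_{i,T}$, and divide (5) by $n$. $\square$

The next lemma is the main step of the converse. Define

$$\gamma(u)\triangleq2u\ln q+(1+u)\ln(1+u)-u\ln u,\qquad \epsilon_K\triangleq\gamma\left(\sqrt{\frac{q\ln q}{2K}}\right). \tag{6}$$

For fixed $q$, we have $\epsilon_K=O(K^{-1/2}\ln K)$.

**Lemma 2 (many-party bound).** *Every test state with finite-rank marginals and $G$-valued projective measurements satisfies*

$$\frac1K\sum_{i=1}^KH(B_i|A_{-i})\le\ln q-\Phi\big(E\,d(B_1+\cdots+B_K)\big)+\epsilon_K. \tag{7}$$

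*Proof:* See Appendix I. $\square$

The error term does not depend on the dimensions of the systems. This is what allows the block length to grow for fixed $K$.

**Theorem 1 (modulo-sum outer bound).** *In the modulo-sum problem,*

$$R_K(D)\ge\Phi(D)-\epsilon_K. \tag{8}$$

*Proof:* Apply Lemma 1, and relabel the outcome $B_1$ as $B_1-\hat Z_T$. Since $Q$ determines $\hat Z_T$, this leaves the conditional entropies unchanged, and

$$R_i\ge\ln q-H(B_i|A_{-i},Q),\qquad D\ge E\,d(B_1+\cdots+B_K). \tag{9}$$

Apply Lemma 2 for each value of $Q$, and use the convexity and monotonicity of $\Phi$. $\square$

Reducing real sources modulo a coarse grid gives the corresponding Gaussian bound.

**Theorem 2 (Gaussian outer bound).** *In the Gaussian sum problem, for every $D>0$,*

$$\liminf_{K\to\infty}R_K(D)\ge\frac12\ln\frac1D+\ln\frac e2. \tag{10}$$

*Proof:* See Appendix II. $\square$

## IV. Entanglement Based Coding

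### A. Preliminary: Measurement Compression

We use the following theorem of Winter [12]; see also [16]. Let two finite-dimensional systems $A$ and $E$ be in a pure state, and let a measurement on $A$ have outcome $U$ in a finite set. Suppose that $R>I(U;E)$.

Then a sender who holds $A^n$ and shares randomness with a receiver can make a measurement and send one of at most $e^{nR}$ messages, from which the receiver produces $U^n$. The joint state of $U^n$ and $E^n$ differs from the one produced by $n$ copies of the original measurement by $o(1)$ in trace norm, as $n\to\infty$.

### B. A Canonical Scheme

Let each source be i.i.d. over a finite subset of an abelian group. Fix a finite-dimensional test state whose measurements have finitely many outcomes in the same group. They need not be projective. Consider the ideal operation in which encoder $i$ and the decoder form, symbol by symbol,

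$$U_i=X_i-B_i,\qquad \hat Z=\sum_iU_i=Z-\sum_iB_i. \tag{11}$$

Only the sum of the $B_i$ affects the distortion.

**Lemma 3 (canonical scheme).** *If*

$$R_i>H(U_i)-H(B_i|A_{-i}),\qquad i=1,\dots,K, \tag{12}$$

*then simultaneous codes with shared randomness reproduce the joint distribution of $(\mathbf X_i,\mathbf U_i)_{i\le K}$ in (11), with vanishing error in total variation.*

*Proof:* Purify source $i$ by a copy register, and let $E$ consist of this register and $A_{-i}$. The variable $U_i$ is the outcome of a measurement on the source register and $A_i$. This measurement is diagonal in the source basis, so afterwards the copy is classical. Therefore

$$I(U_i;E)=I(U_i;X_i,A_{-i})=H(U_i)-H(B_i|A_{-i}).$$

Replace the ideal measurements by compressed ones, one encoder at a time. When encoder $i$ is replaced, the actions of all other encoders form a channel applied to $E^n$. Each replacement thus changes the final distribution by $o(1)$, and there are $K$ replacements. $\square$

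The distortion is an average over the shared randomness. The randomness can therefore be fixed without increasing the distortion.

## V. The Modulo-Sum Problem

### A. The Rate-Distortion Region

**Theorem 3 (rate-distortion region).** *For every $K$, the rate-distortion region of the modulo-sum problem is the closed convex hull of the tuples satisfying*

$$R_i\ge\ln q-H(B_i|A_{-i}),\quad i=1,\dots,K,\qquad D\ge E\,d(B_1+\cdots+B_K) \tag{13}$$

*for some finite-dimensional test state with $G$-valued projective measurements. Simultaneous codes achieve the whole region.*

*Proof:* The converse is (9). For the direct part, use Lemma 3, in which $U_i$ is uniform on $G$, and time sharing. $\square$

### B. Many Encoders

Theorem 3 involves one source symbol, but it does not bound the dimension of the test state. For large $K$, local dimension $q$ is asymptotically sufficient.

**Theorem 4 (many-encoder rate).** *For every $K$ and $D$,*

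$$\Phi(D)-\epsilon_K\le R_K(D)\le\Phi(D). \tag{14}$$

*In particular, $R_K(D)\to\Phi(D)$ uniformly in $D$.*

*Proof:* The lower bound is Theorem 1. For the upper bound, fix a unit vector $\varphi$, and measure the following state in the standard basis:

$$\psi=q^{-\frac{K-1}2}\sum_{b_1,\dots,b_K}\varphi(b_1+\cdots+b_K)\,|b_1,\dots,b_K\rangle=\sum_\theta\hat\varphi(\theta)\,|e_\theta\rangle^{\otimes K}. \tag{15}$$

Here the vectors $|e_\theta\rangle=q^{-1/2}\sum_b\overline{\theta(b)}|b\rangle$ are orthonormal.

The first form shows that each $B_i$ is uniform and that $\sum_iB_i$ has distribution $|\varphi|^2$. The second shows that $H(A_{-i})=H(|\hat\varphi|^2)$. Since $B_i$ is classical,

$$\ln q-H(B_i|A_{-i})=I(B_i;A_{-i})\le H(A_{-i})=H(|\hat\varphi|^2).$$

Theorem 3 and time sharing over the mixture in (3) complete the proof. $\square$

**Corollary 1 (modulo-two sum).** *For $G=\mathbb Z_2$, Hamming distortion and $0\le D\le\frac12$,*

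$$\lim_{K\to\infty}R_K(D)=\Phi(D)=h_b\left(\tfrac12-\sqrt{D(1-D)}\right). \tag{16}$$

*Proof:* Let $\mathcal E(\beta)=h_b\big(\frac12(1-\sqrt{1-\beta^2})\big)$. This function is convex and increasing on $[0,1]$ [17]. If $|\varphi(1)|^2=a$, both entries of $|\hat\varphi|^2$ are at least $\frac12-\sqrt{a(1-a)}$. Hence $H(|\hat\varphi|^2)\ge\mathcal E(|1-2a|)$. Jensen's inequality gives $\Phi(D)\ge\mathcal E(1-2D)$, and $\varphi=(\sqrt{1-D},\sqrt D)$ attains equality. $\square$

The function in (16) is the one that appears in the first linear programming bound for binary codes [18].

### C. The Gap between Classical and Entangled Encoders

**Lemma 4 (classical rate).** *In the setting of Corollary 1,*

$$R_K^{\rm cl}(D)\ge\frac{1-2D}2\quad\text{for every }K,\qquad\lim_{K\to\infty}R_K^{\rm cl}(D)=(1-2D)\ln2. \tag{17}$$

*Proof:* For a classical code, the states in (9) are products. Let $\beta_i=|E[(-1)^{B_i}|Q]|$ and $\beta=\prod_i\beta_i$. Then $E\beta\ge1-2D$ and $R_i\ge E\,c(\beta_i)$, where $c(b)=\ln2-h_b(\frac{1-b}2)$. Since $c$ is convex and increasing, the arithmetic-geometric mean inequality gives

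$$\frac1K\sum_iR_i\ge E\,c(\beta^{1/K}).$$

By Pinsker's inequality, $c(\beta^{1/K})\ge\frac12\beta^{2/K}\ge\frac12\beta$. This proves the first claim.

Treating $\beta\ge1/K$ and $\beta<1/K$ separately, we also have $c(\beta^{1/K})\ge c(K^{-1/K})(\beta-1/K)$. As $K\to\infty$, $c(K^{-1/K})\to\ln2$. The resulting bound is achieved by sending a fraction $1-2D$ of the symbols and guessing the rest. $\square$

The table compares the rates per encoder, in bits.

| $D$ | Single-encoder bound | Entangled, $K\to\infty$ | Classical, $K\to\infty$ |
|---|---|---|---|
| 0.10 | 0.531 | 0.722 | 0.800 |
| 0.25 | 0.189 | 0.355 | 0.500 |
| 0.40 | 0.029 | 0.081 | 0.200 |

The advantage does not require many encoders. Since $\mathcal E(0)=0$ and $\mathcal E(\frac12)<0.246$, convexity gives $\mathcal E(\beta)<\beta/2$ for $0<\beta\le\frac12$. Thus $R_K(D)<R_K^{\rm cl}(D)$ for every $K\ge2$ and $\frac14\le D<\frac12$. Moreover, $\mathcal E(\beta)=O(\beta^2\ln\frac1\beta)$ as $\beta\to0$, so the ratio of the two rates is unbounded as $D\to\frac12$.

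### D. A Linear Code Construction

The rate (16) can be achieved without measurement compression. As in [1], all encoders use the same linear code, and the decoder needs only the sum of the messages. The construction combines the GHZ phase encoding of [5] with the superposition of decodable error patterns used in Regev's reduction [19] and in decoded quantum interferometry [20].

Let $0<D<\frac12$ and $\delta=\frac12-\sqrt{D(1-D)}$. Let $F$ be a full-rank $m\times n$ binary parity-check matrix, and let $k(s)$ be the coset leader with syndrome $s$. Denote the i.i.d. Bernoulli$(\delta)$ distribution by $P_\delta$, and let $1-\varepsilon$ be the total $P_\delta$-probability of the coset leaders. The encoders share

$$\sum_{s\in\mathbb Z_2^m}\sqrt{\frac{P_\delta(k(s))}{1-\varepsilon}}\;|s\rangle^{\otimes K}. \tag{18}$$

Encoder $i$ multiplies $|s\rangle$ by $(-1)^{k(s)\cdot\mathbf X_i}$, measures in the Hadamard basis, and sends the outcome $u_i\in\mathbb Z_2^m$. The decoder outputs $F^{\mathsf T}(u_1+\cdots+u_K)$.

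**Lemma 5 (linear scheme).** *For every $K$, this scheme has distortion at most $D+\sqrt\varepsilon$.*

*Proof:* See Appendix III. $\square$

Linear codes achieve the capacity of the binary symmetric channel. We can therefore let $\varepsilon\to0$ with $\frac mn\ln2\to h_b(\delta)$.

## VI. The Gaussian Sum Problem

The classical rate is

$$R_K^{\rm cl}(D)=\frac12\ln\frac KD,\qquad0<D\le K. \tag{19}$$

We recall the argument. Given the transcript and the shared randomness, the sources remain independent. Their average minimum mean squared errors $D_i$ therefore satisfy $\sum_iD_i\le D$. Also $R_i\ge\frac12\ln(1/D_i)$, which gives the lower bound. Separate quantizers with $D_i=D/K$ attain it.

With entanglement, the dependence on $K$ disappears.

**Theorem 5 (Gaussian inner bound).** *For every $K$ and $0<D\le K$,*

$$R_K(D)\le\frac12\ln\frac1D+\ln\frac e2+\ln(1+\sqrt D). \tag{20}$$

*Proof:* See Appendix IV. $\square$

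Theorems 2 and 5 together give the following.

**Corollary 2 (gap between the bounds).** *For every $D>0$, all limit points of $R_K(D)-\frac12\ln\frac1D$, as $K\to\infty$, lie in the interval*

$$\left[\ln\frac e2,\;\ln\frac e2+\ln(1+\sqrt D)\right]. \tag{21}$$

At high resolution, the classical penalty $\frac12\ln K$ is thus replaced by exactly $\ln(e/2)$ in the many-encoder limit. This is the constant in the sharp entropic uncertainty relation on the real line [21]. Since $e/2<\sqrt2$, the rate (20) is below (19) at small $D$ even for two encoders.

## VII. Extensions

### A. Quantum Messages

Suppose that each encoder sends one quantum message, and that entanglement with the decoder is allowed. With rates measured by the logarithm of the message dimension, all rates in the region are halved. Superdense coding gives the direct part. For the converse, teleportation turns such a scheme into a code of Section II with twice the rates.

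### B. Arbitrary Source Sequences

In the modulo-sum problem, let each encoder first add an independent uniform dither known to the decoder. The decoder subtracts the sum of the dithers from its output. The expected distortion for any fixed source sequences then equals the distortion for uniform sources. Hence, with shared dithers, Theorems 3 and 4 also hold when the expected distortion is constrained for every input.

## VIII. Summary

We characterized the entanglement-assisted rate-distortion region for modulo sums of independent uniform sources, and found its many-encoder limit. For Gaussian sums, entanglement replaces a penalty that grows with $K$ by a constant, which we determined at high resolution.

Three questions remain. We have no dimension bound in Theorem 3, so for fixed $K$ we can evaluate $R_K(D)$ in general only to the accuracy of (14). The interval (21) does not close at fixed $D>0$. Finally, Lemma 1 relies on independence and does not cover correlated sources.

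## Appendix I

### Proof of Lemma 2

Let $\Pi_{i,b}$ be the projectors of measurement $i$, and let $\rho_i$ be the marginal of $\psi$ on $A_i$. By restricting $A_i$ to the span of the subspaces $\Pi_{i,b}\,\mathrm{supp}\,\rho_i$, we may assume finite dimension.

Let $\Theta$ be a uniformly distributed character of $G$. Given $\Theta=\theta$, apply the unitary $\sum_b\theta(b)\Pi_{i,b}$ to every $A_i$. The resulting state is

$$\psi_\theta=\sum_z\theta(z)P_z\psi, \tag{22}$$

where $P_z$ is the projector onto the event $\sum_iB_i=z$.

**a)** *Duality.* The marginals of $\psi_\theta$ on $A_i$ are unitarily equivalent to $\rho_i$, and their average is $\sum_b\Pi_{i,b}\rho_i\Pi_{i,b}$. Therefore

$$I(\Theta;A_i)=H\Big(\sum_b\Pi_{i,b}\rho_i\Pi_{i,b}\Big)-H(\rho_i)=H(B_i|A_{-i}). \tag{23}$$

The second equality is a known identity [22]. Each of the vectors $\Pi_{i,b}\psi$ and $\psi$ has the same nonzero spectrum on $A_i$ as on $A_{-i}$. The two entropies are thus $H(B_i,A_{-i})$ and $H(A_{-i})$.

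**b)** *Information available by measurement.* We claim that the outcome $Y$ of any measurement on $A_1\cdots A_K$ satisfies

$$I(\Theta;Y)\le\ln q-\Phi(D_0),\qquad D_0\triangleq E\,d\Big(\sum_iB_i\Big). \tag{24}$$

Refining the measurement can only increase the information. Assume therefore that its elements are $|v_y\rangle\langle v_y|$. Define weights $p_y$ and unit vectors $\varphi_y$ by $\sqrt{p_y}\,\varphi_y(z)=\langle v_y|P_z\psi\rangle$. Then

$$\Pr(\Theta=\theta,Y=y)=p_y|\hat\varphi_y(\theta)|^2,\qquad\sum_yp_y|\varphi_y(z)|^2=\|P_z\psi\|^2.$$

This mixture is feasible in (3) at distortion $D_0$. Hence $H(\Theta|Y)\ge\Phi(D_0)$, which is (24).

**c)** *Sequential measurements.* This step adapts the argument of [14]. We measure $A_1,A_2,\dots$ in turn, with outcomes $Y_1,Y_2,\dots$.

Given $Y^{i-1}=y$, let $\pi_\theta$ be the posterior of $\Theta$. Let $\tau_\theta$ be the conditional state of $A_i$ given $\Theta=\theta$, and let $\tau=\sum_\theta\pi_\theta\tau_\theta$. Choose $\theta^*$ to maximize $\pi_\theta\|\tau_\theta-\tau\|_1^2$. Measure $A_i$ with the projector onto the positive part of $\tau_{\theta^*}-\tau$. By Pinsker's inequality,

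$$a_i(y)\triangleq I(\Theta;Y_i|Y^{i-1}=y)\ge\tfrac12\pi_{\theta^*}\|\tau_{\theta^*}-\tau\|_1^2.$$

Before this measurement, the trace distance between the conditional state of $(\Theta,A_i)$ and the product of its marginals is

$$\frac12\sum_\theta\pi_\theta\|\tau_\theta-\tau\|_1\le\frac12\Big(\sum_\theta\pi_\theta\|\tau_\theta-\tau\|_1^2\Big)^{1/2}\le\sqrt{\frac{q\,a_i(y)}2}.$$

The Alicki–Fannes–Winter inequality [23, Lemma 2] states that, for two states at trace distance at most $u$, the conditional entropies of a $q$-dimensional system differ by at most $\gamma(u)$. It follows that

$$I(\Theta;A_i|Y^{i-1}=y)\le\gamma\Big(\sqrt{q\,a_i(y)/2}\Big). \tag{25}$$

Measuring the earlier systems does not change the joint state of $\Theta$ and $A_i$. By (24) and (25),

$$I(\Theta;A_i)\le I(\Theta;Y^{i-1})+I(\Theta;A_i|Y^{i-1})\le\ln q-\Phi(D_0)+E\,\gamma\Big(\sqrt{q\,a_i/2}\Big).$$

Finally, $\sum_iEa_i=I(\Theta;Y^K)\le\ln q$, and $a\mapsto\gamma(\sqrt{qa/2})$ is concave and increasing. Averaging over $i$ and using (23) gives (7). $\square$

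## Appendix II

### Proof of Theorem 2

Let $\Phi_L$ be the function (3) for $G=\mathbb Z_L$ and $d(z)=z^2$, with representatives $z\in(-L/2,L/2]$. Fix $0<\sigma\le\frac14$, and define

$$\kappa(s)\triangleq\frac12\ln\frac{\sigma^{-2}+16\pi^2s}{2\pi e}.$$

Let $\omega(\sigma)$ be the entropy of the integer nearest to an $\mathcal N(0,\sigma^2)$ variable. Then $\omega(\sigma)\to0$ as $\sigma\to0$.

**Lemma 6.** *For every $s>0$,*

$$\limsup_{L\to\infty}\,[\ln L-\Phi_L(s)]\le\kappa(s)+\omega(\sigma). \tag{26}$$

*Proof:* For a unit vector $\varphi$, put $s_\varphi=\sum_zz^2|\varphi(z)|^2$ and $f(x)=\sum_z\varphi(z)e^{2\pi\mathrm izx}$. The function $p=|f|^2$ has period one and is a density on $[0,1)$. Its Fisher information satisfies

$$\int_0^1\frac{p'^2}p\le4\int_0^1|f'|^2=16\pi^2s_\varphi.$$

Let $g$ be the $\mathcal N(0,\sigma^2)$ density, and let $(C,S)$ have density $p(x)g(x-c)$ on $[0,1)\times\mathbb R$. Then $S\bmod1$ has density $p$, and $S-C\sim\mathcal N(0,\sigma^2)$.

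The average Fisher information of $S$ given $C$ is $\int_0^1p'^2/p+\sigma^{-2}$. The cross term vanishes because $\int_0^1p'=0$. Stam's inequality [24] states that a density on $\mathbb R$ with Fisher information $\mathcal J$ has entropy at least $\frac12\ln(2\pi e/\mathcal J)$. With Jensen's inequality, it gives $h(S|C)\ge-\kappa(s_\varphi)$.

Given $C$, the variable $S$ is specified by $S\bmod1$ and the integer nearest to $S-C$. Thus $h(S|C)\le h(p)+\omega(\sigma)$, and

$$-h(p)\le\kappa(s_\varphi)+\omega(\sigma). \tag{27}$$

Next,

$$\ln L-H(|\hat\varphi|^2)=\frac1L\sum_{k=0}^{L-1}p(k/L)\ln p(k/L) \tag{28}$$

is a Riemann sum for $-h(p)$. Fix $s_0$. If $s_\varphi\le s_0$, then $\|f\|_2=1$ and $\|f'\|_2\le2\pi\sqrt{s_0}$. Such functions are uniformly bounded and equicontinuous. The error of the Riemann sum is therefore $o(1)$ as $L\to\infty$, uniformly over these $\varphi$.

If $s_\varphi>s_0$, use the uncertainty relation $H(|\varphi|^2)+H(|\hat\varphi|^2)\ge\ln L$ [25] and the Gaussian bound on the entropy of an integer variable:

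$$\ln L-H(|\hat\varphi|^2)\le\tfrac12\ln\big(2\pi e(s_\varphi+\tfrac1{12})\big)\le\kappa(s_\varphi)+1.$$

The last step uses $\sigma^{-2}\ge16\pi^2/12$ and $\ln(e/2)<1$.

In a mixture with mean $s_\varphi$ at most $s$, the second case has probability at most $s/s_0$. By the concavity of $\kappa$,

$$\ln L-\Phi_L(s)\le\kappa(s)+\omega(\sigma)+s/s_0+o(1).$$

Let $L\to\infty$ and then $s_0\to\infty$. $\square$

We now prove the theorem. Take a code with distortion at most $D$, and fix $\eta>0$ and $L$. Write

$$X_{i,t}=\eta(J_{i,t}+V_{i,t}),\qquad J_{i,t}\in\mathbb Z,\quad V_{i,t}\in[0,1).$$

Since $h(V_{i,t})\le0$, we have $H(J_{i,t}|V_{i,t})\ge\frac12\ln(2\pi e/\eta^2)$.

Let $\hat J$ be the integer nearest to $\hat Z_T/\eta-\sum_iV_{i,T}$, and let $W=\sum_iJ_{i,T}-\hat J$. Then

$$EW^2\le s\triangleq\big(\sqrt D/\eta+\tfrac12\big)^2. \tag{29}$$

Condition on the values $\mathbf v$ of all the $V_{i,t}$. The code becomes a code for the independent integer sources $J_{i,t}$. Apply Lemma 1 to it, and call the measurement outcomes $J_i$. Note that $Q$ determines $\hat J$. Set $B_1=(J_1-\hat J)\bmod L$, and $B_i=J_i\bmod L$ for $i>1$. The centered representative $N$ of $\sum_iB_i$ satisfies $N\equiv W\pmod L$ and $|N|\le|W|$.

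The other outcomes $J_j$ can be measured on $A_{-i}$. Given them and $Q$, the pair $(J_i,B_i)$ is equivalent to $(W,N)$. Hence

$$H(J_i|A_{-i},Q)\le H(B_i|A_{-i},Q)+H(W|N). \tag{30}$$

Let $\xi(u)$ be the largest entropy of an integer variable with second moment at most $u$. This function is concave and nondecreasing, and it tends to zero as $u\to0$. Put $s_{\mathbf v}=E[W^2|\mathbf v]$. Since $(W-N)/L$ is an integer of magnitude at most $2|W|/L$, we have $H(W|N)\le\xi(4s_{\mathbf v}/L^2)$.

By Lemma 2, the average over $i$ of the first term on the right of (30) is at most $\ln L-\Phi_L(s_{\mathbf v})+\epsilon_K$. Substitute these bounds in (4) and average over $\mathbf v$. Jensen's inequality and (29) give

$$\frac1K\sum_iR_i\ge\frac12\ln\frac{2\pi e}{\eta^2}-[\ln L-\Phi_L(s)]-\xi\Big(\frac{4s}{L^2}\Big)-\epsilon_K.$$

The right side is continuous in $D$, so it also bounds $R_K(D)$. Let $K\to\infty$ and then $L\to\infty$. By Lemma 6,

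$$\liminf_{K\to\infty}R_K(D)\ge\frac12\ln\frac{(2\pi e)^2}{\eta^2\sigma^{-2}+16\pi^2(\sqrt D+\eta/2)^2}-\omega(\sigma).$$

Letting $\eta\to0$ and then $\sigma\to0$ gives (10). $\square$

## Appendix III

### Proof of Lemma 5

Let $a(k)=\sqrt{P_\delta(k)/(1-\varepsilon)}$ if $k$ is a coset leader, and $a(k)=0$ otherwise. Let

$$f(\mathbf e)=2^{-n/2}\sum_ka(k)(-1)^{k\cdot\mathbf e}.$$

Write $\mathbf z=\sum_i\mathbf x_i$ and $u=\sum_iu_i$. Since $s\cdot u=k(s)\cdot F^{\mathsf T}u$, the messages $(u_1,\dots,u_K)$ have conditional probability

$$2^{-mK}\Big|\sum_ka(k)(-1)^{k\cdot(\mathbf z+F^{\mathsf T}u)}\Big|^2=2^{n-mK}f(\mathbf z+F^{\mathsf T}u)^2.$$

Thus $\Pr(u|\mathbf z)=2^{n-m}f(\mathbf z+F^{\mathsf T}u)^2$. Since $\mathbf z$ is uniform, the error $\mathbf z+F^{\mathsf T}u$ has distribution $f^2$.

For $\varphi=(\sqrt{1-D},\sqrt D)$ we have $\hat\varphi=(\sqrt{1-\delta},\sqrt\delta)$. By Parseval's identity,

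$$\langle f,\varphi^{\otimes n}\rangle=\langle a,\hat\varphi^{\otimes n}\rangle=\sqrt{1-\varepsilon}.$$

The pure states $f$ and $\varphi^{\otimes n}$ are therefore at trace distance $\sqrt\varepsilon$. So $f^2$ is within $\sqrt\varepsilon$ of the i.i.d. Bernoulli$(D)$ distribution in total variation, and the lemma follows. $\square$

## Appendix IV

### Proof of Theorem 5

We use a Gaussian state squeezed along the sum of the positions, as in distributed sensing [26]. Let $\mathbf 1$ be the all-ones vector, and define

$$\Sigma=\sqrt D\Big(I-\frac{\mathbf 1\mathbf 1^{\mathsf T}}K\Big)+\frac D{K^2}\mathbf 1\mathbf 1^{\mathsf T},\qquad\psi(\mathbf b)\propto\exp\big(-\tfrac14\mathbf b^{\mathsf T}\Sigma^{-1}\mathbf b\big). \tag{31}$$

Measuring the positions gives $(B_1,\dots,B_K)\sim\mathcal N(0,\Sigma)$. In particular, $E(\sum_iB_i)^2=D$. Since $\sqrt D\le K$,

$$v\triangleq\Sigma_{ii}=\sqrt D\Big(1-\frac1K\Big)+\frac D{K^2}\le\sqrt D,\qquad r\triangleq(\Sigma^{-1})_{ii}=\frac{1-1/K}{\sqrt D}+\frac1D\le\frac{1+\sqrt D}D. \tag{32}$$

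The marginal on $A_i$ is a Gaussian state with position variance $v$, momentum variance $r/4$ and no cross-correlation, in units where $\hbar=1$. With $\nu=\frac12\sqrt{vr}$, its entropy is [27]

$$H(A_i)=(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12)=\int_{\nu-1/2}^{\nu+1/2}(1+\ln x)\,dx\le\ln(e\nu). \tag{33}$$

To apply Lemma 3, we need finite alphabets and finite dimensions. Keep $K$ fixed.

**a)** *Finite alphabets.* Let $[x]$ denote rounding to $\eta\mathbb Z$, followed by clipping at a large multiple of $\eta$. Use the sources $[X_i]$ and the outcomes $[B_i]$, so that $U_i=[X_i]-[B_i]$. Since $I([B_i];A_{-i})\le H(A_{-i})=H(A_i)$, the threshold in (12) is at most

$$H(U_i)-H([B_i])+H(A_i). \tag{34}$$

We have $H(U_i)\le\frac12\ln\big(2\pi e(\eta^{-2}\mathrm{Var}\,U_i+\frac1{12})\big)$. As the clipping level grows, $H([B_i])$ tends to a limit that is at least $h(B_i)-\ln\eta$. Letting the clipping level grow and then $\eta\to0$, we obtain

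$$\limsup\,\big\{H(U_i)-H([B_i])\big\}\le\frac12\ln\frac{1+v}v. \tag{35}$$

In the same limit, $E(\sum_i[B_i])^2\to D$ and $E(\sum_i(X_i-[X_i]))^2\to0$.

**b)** *Finite dimensions.* For a fixed quantizer, project each mode onto its first $\ell$ number states and normalize. The probability $p_\ell$ of the projection tends to one. The joint distribution of the finitely many outcomes therefore converges as $\ell\to\infty$. Local measurements do not increase the average entropy of entanglement, so the new value of $H(A_i)$ is at most the old value divided by $p_\ell$. Compressing the measurements to these subspaces gives a finite-dimensional test state. It increases (34) and the second moment of $\sum_i[B_i]$ by arbitrarily small amounts.

Now apply Lemma 3. The reconstruction error is

$$\sum_i\big(X_i-[X_i]\big)+\sum_i\big([X_i]-U_i\big).$$

The second sum is bounded, and its distribution approaches that of $\sum_i[B_i]$ as $n\to\infty$. By the triangle inequality in $L^2$, any distortion above $D$ is attained. By (32)–(35), it is attained at any rate above

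$$\frac12\ln\frac{1+v}v+\ln(e\nu)=\ln\frac e2+\frac12\ln\big((1+v)r\big)\le\ln\frac e2+\frac12\ln\frac{(1+\sqrt D)^2}D.$$

The region is closed, so (20) follows. $\square$
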